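\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\title[Soft Sheaves and B\'ezout Monoids]{Soft Sheaves and the Representation Problem for B\'ezout Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

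\begin{document}

\begin{abstract}
By the Jaffard--Ohm theorem, every Abelian lattice-ordered group is the group of divisibility of a B\'ezout domain. \'Anh, M\'arki and V\'amos (Trans.~Amer.\ Math.\ Soc., 2012) asked whether this extends to rings with zero divisors: is every \emph{B\'ezout monoid} the monoid of principal ideals of a B\'ezout ring?

We show that the answer is negative. There is a B\'ezout monoid of cardinality $\aleph_2$ that is neither the monoid of principal ideals, nor the monoid of finitely generated ideals, of any commutative ring; there is also a reduced one of cardinality $\aleph_3$. The proof uses idempotents to impose a sheaf structure on any ring that would realise the monoid.

On the other hand, every countable B\'ezout monoid is realised by a quotient of a B\'ezout domain, and this statement fails at $\aleph_1$. It follows that B\'ezout monoids axiomatise the first-order theory of divisibility in B\'ezout rings.
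\end{abstract}

\maketitle

\section{Introduction}
Divisibility in a commutative ring $R$ is recorded by the multiplicative monoid $\Div R$ of its principal ideals. The problem of describing these monoids goes back to Krull~\cite{Krull}, who showed that every totally ordered Abelian group is the value group of a valuation domain. Jaffard~\cite{Jaffard} and Ohm~\cite{Ohm} extended this result to lattice-ordered groups and B\'ezout domains, and Shores~\cite{Shores} treated valuation rings with zero divisors.

A common framework for these theorems was proposed by \'Anh, M\'arki and V\'amos~\cite{AMV}, building on work of Bosbach~\cite{Bosbach}. They studied a class of lattice-ordered monoids, the \emph{B\'ezout monoids}, which is defined by a short list of first-order axioms and contains $\Div R$ for every B\'ezout ring $R$. They asked whether, conversely, every B\'ezout monoid is of this form. \'Anh and Siddoway gave a positive answer for semi-hereditary B\'ezout monoids~\cite{AS1}, and for those with a single minimal $m$-prime filter~\cite{AS2}. To our knowledge the general case, and even the countable case, has remained open.

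In this article, we answer the question in the negative. We construct a B\'ezout monoid of cardinality $\aleph_2$ that is not isomorphic to $\Div R$ for any commutative ring $R$, B\'ezout or not (Theorem~\ref{t:aleph2}). Allowing finitely generated ideals in place of principal ones does not help. Nor does excluding nilpotent elements, as there is a reduced counterexample of cardinality $\aleph_3$ (Theorem~\ref{t:aleph3}).

The obstruction is necessarily uncountable: we prove that every countable B\'ezout monoid is isomorphic to $\Div R$ for a quotient $R$ of a B\'ezout domain (Theorem~\ref{t:countable}). In this form, the result cannot be extended to cardinality $\aleph_1$ (Theorem~\ref{t:aleph1}). Thus no first-order axiom is missing from the definition of B\'ezout monoid, and yet the monoids $\Div R$ among them do not form an elementary class (Corollary~\ref{c:logic}).

Our sheaves of rings are an elementary instance of the theorem of Gehrke and van Gool~\cite{GvG}, in the form given to it by Abbadini and Reggio~\cite{AR}, that a soft sheaf representation of an algebra amounts to a map from a frame to pairwise commuting congruences which preserves finite infima and arbitrary suprema. For a ring, such a map refers only to the ideals. Hence, if we build a monoid $S$ from a sheaf, any ring realising $S$ must be the ring of global sections of a soft sheaf over the same space, whose stalks have prescribed divisibility. Our base spaces are Boolean, so these sheaves are of the kind first considered by Pierce~\cite{Pierce}. We choose the stalks of $S$ in such a way that the equations forced in some stalks of the ring contradict the inequations forced in others.

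To bring these conditions together at one point we use Kuratowski's free set theorem. Its use in representation problems is due to Wehrung~\cite{W98}, and our monoids are instances of the \emph{condensates} of Gillibert and Wehrung~\cite{GW}. A similar contrast between the countable and the uncountable is known for spectra of lattice-ordered groups~\cite{W19}. The positive result rests on a combinatorial form of the elimination of indeterminacies by stellar subdivision of edges, which goes back to De Concini and Procesi~\cite{DP}; for its role in the theory of lattice-ordered groups see~\cite{MMM}. We prove the versions that we need.

\subsection*{Outline}
Section~\ref{s:prelim} collects the background on B\'ezout monoids and soft sheaves. The representation theorem for countable monoids is proved in Section~\ref{s:countable}, and is not used again until Corollary~\ref{c:logic}.

In Section~\ref{s:monoids} we associate a B\'ezout monoid with each cube of valuation monoids, and in Section~\ref{s:rings} we show that a ring realising it carries a soft sheaf of valuation rings. Section~\ref{s:examples} applies this to three specific cubes.

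\subsection*{Notation and terminology}
Rings are commutative and unital. A ring is \emph{B\'ezout} if its finitely generated ideals are principal, and is a \emph{valuation ring} if it is non-zero and its principal ideals form a chain; zero divisors are allowed. The lattice of ideals of $R$ is denoted by $\Id R$.

Unless stated otherwise, monoids are commutative, are written multiplicatively, and have an absorbing element $0$ that is preserved by homomorphisms. In a monoid, $a\le b$ means that $a$ divides $b$. So $1$ is a least element and $0$ is a greatest one, and $\Div R$ is ordered by reverse inclusion. A monoid is \emph{reduced} if $a^2=0$ implies $a=0$.

An \emph{$\ell$-group} is an Abelian lattice-ordered group $G$, written additively, with positive cone~$G^+$. We set $[n]\coloneqq\{1,\dots,n\}$, and in indices we abbreviate $\{i,j\}$ to $ij$, and so on.

\section{Preliminaries on B\'ezout Monoids and Soft Sheaves}\label{s:prelim}

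\subsection{B\'ezout monoids}
The following is the definition adopted in~\cite{AMV}.

\begin{definition}
A monoid $S$ is a \emph{B\'ezout monoid} if it satisfies the following conditions:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Divisibility is a partial order, under which $S$ is a distributive lattice.
\item\label{B2} $a(b\wedge c)=ab\wedge ac$ and $a(b\vee c)=ab\vee ac$ for all $a,b,c\in S$.
\item\label{B3} If $d=a\wedge b$ and $a=da'$, there is $b'\in S$ such that $b=db'$ and $a'\wedge b'=1$.
\end{enumerate}
Elements $a,b\in S$ are \emph{coprime} if $a\wedge b=1$.
\end{definition}

\begin{example}\label{e:div}
If $R$ is a B\'ezout ring then $\Div R$ is a B\'ezout monoid, in which infima are sums of ideals~\cite{AMV}.
\end{example}

\begin{lemma}\label{l:coprime}
In a B\'ezout monoid, if $a$ is coprime to $b$ and to $c$, then it is coprime to $bc$.
\end{lemma}
\begin{proof}
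By~\ref{B2}, $1=(a\wedge b)(a\wedge c)=a^2\wedge ac\wedge ab\wedge bc$, and $a\wedge bc$ divides each of these four terms.
\end{proof}

We shall use the Jaffard--Ohm theorem in the following form.

\begin{theorem}[\cite{Jaffard,Ohm}]\label{t:JO}
For every $\ell$-group $G$ there are a B\'ezout domain $D$ and a surjection $\nu\colon D\setminus\{0\}\to G^+$ such that $\nu(ab)=\nu(a)+\nu(b)$, and $a$ divides $b$ precisely when $\nu(a)\le\nu(b)$.
\end{theorem}

\subsection{Valuation monoids}

\begin{definition}
A \emph{valuation monoid} is a monoid with $1\neq0$ in which divisibility is a total order and $ab=ac\neq0$ implies $b=c$.
\end{definition}

Homomorphisms preserve divisibility, so those between valuation monoids preserve binary infima and suprema.

\begin{lemma}\label{l:val}
Every valuation monoid is a B\'ezout monoid.
\end{lemma}
\begin{proof}
Conditions~\ref{B1} and~\ref{B2} hold because the order is total and multiplication is monotone. Let $d=a\wedge b$ and $a=da'$. If $d=b$, take $b'=1$. Otherwise $d=a<b$. Then $a\neq 0$, so $a'=1$, and any $b'$ with $b=db'$ will do.
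\end{proof}

\begin{example}\label{e:val}
The following are valuation monoids without zero divisors:
\begin{align*}
B&\coloneqq\{1,0\}, \qquad N\coloneqq\{x^m\mid m\ge0\}\cup\{0\}, \qquad N'\coloneqq\{z^k\mid k\ge0\}\cup\{0\},\\
L&\coloneqq\{z^k\mid k\ge 0\}\cup\{x^mz^k\mid m\ge1,\ k\in\ZZ\}\cup\{0\}.
\end{align*}
Indeed, each arises by adjoining $0$ to the positive cone of a totally ordered group; for $L$ this is $\ZZ^2$ with the lexicographic order. Identifying with $0$ all elements in which $x$ has exponent at least~$2$, we obtain two further valuation monoids
\[
\overline N=\{1,x,0\} \quad\text{and}\quad \overline L=\{z^k\mid k\ge0\}\cup\{xz^k\mid k\in\ZZ\}\cup\{0\}.
\]
\end{example}

\subsection{Soft sheaves}
Let $X$ be a Boolean space, i.e.\ a compact Hausdorff space with a basis of clopens, and let $\Omega(X)$ be its frame of opens. A \emph{$\K$-sheaf} of rings over $X$ is a contravariant functor $\mathcal R$ on the closed subsets of $X$ such that $\mathcal R(\emptyset)$ is the zero ring, $\mathcal R(K\cup K')$ is the pullback of $\mathcal R(K)$ and $\mathcal R(K')$ over $\mathcal R(K\cap K')$, and codirected intersections are sent to directed colimits. It is \emph{soft} if all restriction maps are surjective. As any two congruences on a ring commute, \cite[Corollary~4.8]{AR} specialises as follows; cf.\ also \cite[Theorem~3.10]{GvG}.

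\begin{theorem}\label{t:soft}
Let $R$ be a ring. If $\fa\colon\Omega(X)\to\Id R$ preserves finite infima and arbitrary suprema, then $K\mapsto R/\fa(X\setminus K)$ is a soft $\K$-sheaf with value $R$ at $X$. Up to isomorphism, every soft $\K$-sheaf representation of $R$ over $X$ arises from a unique such map.
\end{theorem}

\section{Countable B\'ezout Monoids}\label{s:countable}
Throughout this section, $S$ denotes a B\'ezout monoid. We first reduce its representation to a question about $\ell$-groups.

\begin{definition}
A \emph{covering} of $S$ consists of an $\ell$-group $G$ and a surjection $\pi\colon G^+\to S$ such that $\pi(0)=1$, $\pi(g+h)=\pi(g)\pi(h)$ and $\pi(g\wedge h)=\pi(g)\wedge\pi(h)$ for all $g,h\in G^+$.
\end{definition}

\begin{proposition}\label{p:covering}
If $S$ admits a covering, then $S\cong\Div R$ for a quotient $R$ of a B\'ezout domain.
\end{proposition}
\begin{proof}
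If $S$ has one element, take the zero ring. Otherwise, let $\pi\colon G^+\to S$ be a covering and let $D,\nu$ be as in Theorem~\ref{t:JO}. Define $w\colon D\to S$ by $w(0)\coloneqq 0$ and $w(a)\coloneqq\pi(\nu(a))$ for $a\ne0$. The map $w$ is multiplicative and surjective, and
\[
Dd=Da+Db \ \Longrightarrow\ w(d)=w(a)\wedge w(b).
\]
In particular $w(a+b)\ge w(a)\wedge w(b)$. Hence $I\coloneqq w^{-1}(0)$ is an ideal, while $T\coloneqq w^{-1}(1)$ is a multiplicative set not containing $0$. The ring $R\coloneqq T^{-1}D/T^{-1}I$ is a quotient of the B\'ezout domain $T^{-1}D$. We claim that, for all $a,b\in D$,
\begin{equation}\label{eq:div}
a \text{ divides } b \text{ in } R \ \Longleftrightarrow\ w(a)\le w(b).
\end{equation}
If $a$ divides $b$ in $R$ then $tb=ca+i$ for some $t\in T$, $c\in D$ and $i\in I$. So
\[
w(b)=w(tb)\ge w(ca)\wedge w(i)=w(ca)\ge w(a).
\]
Conversely, assume $w(a)\le w(b)$, and write $Da+Db=Dd$ and $a=da'$. Then $w(d)=w(a)=w(d)w(a')$. Since $w(a)\wedge 0=w(d)$, condition~\ref{B3} for the pair $w(a),0$ provides $c\in D$ with
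\[
w(d)w(c)=0 \quad\text{and}\quad w(a')\wedge w(c)=1.
\]
Thus $dc\in I$, and $Da'+Dc=Dt$ for some $t\in T$. It follows that $dt\in Da+I$. So $a$ divides $d$ in~$R$, and therefore it divides $b$.

Every principal ideal of $R$ is generated by the image of an element of $D$. By~\eqref{eq:div}, the assignment $Ra\mapsto w(a)$ is a well-defined isomorphism $\Div R\to S$.
\end{proof}

We shall construct a covering by applying~\ref{B3} repeatedly. A graph keeps track of the pairs that are not yet known to be coprime.

\begin{definition}
A \emph{labelled graph} is a finite simple graph, with vertex set $V$, together with a map $\lambda\colon V\to S$ such that any two distinct non-adjacent vertices have coprime labels. For $g\in\NN^V$ we set $\lambda(g)\coloneqq\prod_{u\in V}\lambda(u)^{g(u)}$.

Elements $g,h\in\NN^V$ are \emph{separated} if no vertex in $\supp g$ is equal or adjacent to a vertex in $\supp h$. An element $g\in\ZZ^V$ is \emph{resolved} if its coordinatewise positive and negative parts $g_+,g_-\in\NN^V$ are separated.
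\end{definition}

By Lemma~\ref{l:coprime}, if $g$ and $h$ are separated then $\lambda(g)$ and $\lambda(h)$ are coprime. We consider two \emph{moves}. Each adds one vertex $c$, producing $V'=V\cup\{c\}$ with labels $\lambda'$, and comes with a group homomorphism $\iota\colon\ZZ^V\to\ZZ^{V'}$ that leaves the old coordinates unchanged.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Adjunction of $s\in S$.} Join $c$ to all old vertices, keep the old labels, and set $\lambda'(c)\coloneqq s$ and $(\iota g)(c)\coloneqq0$.
\item\label{M2} \emph{Subdivision of an edge $\{a,b\}$.} Delete this edge, and join $c$ to $a$, to $b$, and to all their common neighbours. Set $\lambda'(c)\coloneqq\lambda(a)\wedge\lambda(b)$ and use~\ref{B3} to choose coprime $\lambda'(a),\lambda'(b)$ with
\[
\lambda(a)=\lambda'(c)\lambda'(a) \quad\text{and}\quad \lambda(b)=\lambda'(c)\lambda'(b).
\]
Keep the other labels, and set $(\iota g)(c)\coloneqq g(a)+g(b)$.
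\end{enumerate}

\begin{lemma}\label{l:moves}
The following statements hold for either move:
\begin{enumerate}[label=(\alph*)]
\item\label{i:lab} The result is a labelled graph.
\item\label{i:emb} $\iota$ is an order embedding, and $\lambda'(\iota g)=\lambda(g)$ for all $g\in\NN^V$.
\item\label{i:res} If $g\in\ZZ^V$ is resolved then so is $\iota g$, and $(\iota g)_\pm=\iota(g_\pm)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All statements are clear for~\ref{M1}, and~\ref{i:emb} is immediate from the definition of~\ref{M2}. So let us subdivide $\{a,b\}$.

For~\ref{i:lab}, the new labels of $a$ and $b$ are coprime by choice. The new label of each old vertex divides the old one, so pairs that were non-adjacent keep coprime labels. A vertex $u$ that is not adjacent to $c$ differs from $a$ and $b$, and was non-adjacent to one of them. As $\lambda'(c)$ divides both $\lambda(a)$ and $\lambda(b)$, it is coprime to $\lambda'(u)=\lambda(u)$.

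For~\ref{i:res}, it suffices to show that $\iota g,\iota h$ are separated whenever $g,h\in\NN^V$ are. No new edge joins two old vertices, so we may assume by symmetry that $c\in\supp\iota g$ and $a\in\supp g$. Then $\supp h$ contains neither $a$ nor any old neighbour of $a$. In particular $b\notin\supp h$, so $\supp\iota h=\supp h$. Every neighbour of $c$ is $a$ or an old neighbour of $a$, and thus lies outside this set.
\end{proof}

\begin{lemma}\label{l:resolve}
Every $g\in\ZZ^V$ becomes resolved after a suitable finite sequence of subdivisions.
\end{lemma}
\begin{proof}
Call an edge $\{a,b\}$ \emph{bad}, of \emph{weight} $g(a)-g(b)$, if $g(a)>0>g(b)$. Thus $g$ is resolved precisely when there are no bad edges. Subdivide a bad edge $\{a,b\}$ of the largest weight $k$, and write again $g$ for $\iota g$. Note that $g(b)<g(c)<g(a)$.

Any new bad edge has the form $\{c,u\}$. If $g(c)>0>g(u)$ then $u\ne a$, so $\{a,u\}$ was a bad edge and
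\[
g(c)-g(u)<g(a)-g(u)\le k.
\]
The case $g(u)>0>g(c)$ is symmetric. Hence the number of bad edges of weight $k$ has decreased, and none of larger weight has appeared. We conclude by induction on $k$ and on this number.
\end{proof}

\begin{proposition}\label{p:exists}
If $S$ is countable, then it admits a covering.
\end{proposition}
\begin{proof}
Starting from the empty graph, we build a sequence of labelled graphs $(V_n,\lambda_n)$, each obtained from the previous one by a move. We require that every $s\in S$ be adjoined at some stage, and that every element of every $\ZZ^{V_n}$ be eventually resolved. These are countably many tasks. By Lemmas~\ref{l:resolve} and~\ref{l:moves}\ref{i:res}, each can be completed in finitely many moves and then stays completed, so they can all be carried out.

Regard the maps $\iota$ as inclusions, and let $G$ be the union of the partially ordered groups $\ZZ^{V_n}$. If $g\in G$ is resolved at stage $n$, then $g_+$ is the supremum of $g$ and $0$ in $\ZZ^{V_m}$ for all $m\ge n$, and hence in $G$. So $G$ is an $\ell$-group. By Lemma~\ref{l:moves}\ref{i:emb}, the maps $\lambda_n$ combine to a surjection $\pi\colon G^+\to S$ that sends finite sums to products.

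Given $g,h\in G^+$, pass to a stage at which $f\coloneqq g-h$ is resolved. Then $g=(g\wedge h)+f_+$ and $h=(g\wedge h)+f_-$, where $\pi(f_+)$ and $\pi(f_-)$ are coprime. By~\ref{B2},
\[
\pi(g)\wedge\pi(h)=\pi(g\wedge h)\big(\pi(f_+)\wedge\pi(f_-)\big)=\pi(g\wedge h).\qedhere
\]
\end{proof}

Quotients of B\'ezout domains are B\'ezout rings, so we obtain a positive solution to the representation problem in the countable case.

\begin{theorem}\label{t:countable}
Every countable B\'ezout monoid is isomorphic to $\Div R$ for some quotient $R$ of a B\'ezout domain.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{p:covering} and~\ref{p:exists}.
\end{proof}

\section{Sheaves of Valuation Monoids}\label{s:monoids}
An \emph{$n$-cube} $\M$ is a functor from the poset of subsets of $[n]$ to the category of countable valuation monoids. We write $\phi_{I,J}\colon M_I\to M_J$ for the map associated with $I\subseteq J$. To define a cube it suffices to give the maps along its edges and to check that its square faces commute. In this section and the next, we fix an $n$-cube $\M$ with $n\ge2$ and an infinite cardinal $\kappa$.

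Let $\kappa\cup\{\infty\}$ be the one-point compactification of the discrete space $\kappa$, and consider the Boolean space
\[
X\coloneqq(\kappa\cup\{\infty\})^n.
\]
The \emph{type} of $p\in X$ is $\tau(p)\coloneqq\{i\mid p_i\ne\infty\}$. For $I\subseteq[n]$, let $p|I$ be the point obtained from $p$ by replacing the coordinates with index outside $I$ by $\infty$. We write $p\sqsubseteq q$ if $p=q|\tau(p)$, and set
\[
M_p\coloneqq M_{\tau(p)}, \qquad \phi_{p,q}\coloneqq\phi_{\tau(p),\tau(q)} \ \text{ for } p\sqsubseteq q.
\]
Note that $\{q\mid p\sqsubseteq q\}$ is clopen for each $p$.

For a finite set $F\subseteq\kappa$, let $\rho_F\colon X\to X_F\coloneqq(F\cup\{\infty\})^n$ replace by $\infty$ every coordinate whose value is outside $F$. The fibres of $\rho_F$ are clopen, and every clopen subset of $X$ is a union of fibres of $\rho_F$ for some $F$.

\begin{definition}
An element $s\in\prod_{p\in X}M_p$ is \emph{determined by $F$} if
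\[
s(q)=\phi_{\rho_F(q),q}\big(s(\rho_F(q))\big)\quad\text{for all } q\in X.
\]
We denote the set of such elements by $S_F$, and let $S(\M,\kappa)$ be the union of the sets $S_F$ over all finite $F\subseteq\kappa$.
\end{definition}

Thus $S(\M,\kappa)$ consists of the global sections of a sheaf over $X$ with stalks $M_p$. We abbreviate it to $S$.

\begin{example}\label{e:sections}
For each clopen $C\subseteq X$, the element $\chi_C$ with value $1$ on $C$ and $0$ elsewhere belongs to $S$. For $p\in X$ and $m\in M_p$, so does the element
\[
\langle p,m\rangle\colon q\mapsto\begin{cases}\phi_{p,q}(m)&\text{if } p\sqsubseteq q,\\ 0&\text{otherwise,}\end{cases}
\]
which is determined by $\{p_i\mid i\in\tau(p)\}$.
\end{example}

\begin{proposition}\label{p:S}
The following statements hold:
\begin{enumerate}[label=(\alph*)]
\item\label{i:bez} Under pointwise multiplication, $S$ is a B\'ezout monoid of cardinality $\kappa$. Its order and its lattice operations are pointwise.
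\item\label{i:open} For all $s,t\in S$, the set $\{p\mid s(p)\le t(p)\}$ is open. In particular, $\{p\mid t(p)=0\}$ is open.
\item\label{i:split} For all $s,t\in S$ there is a clopen $C$ such that $s\le t$ on $C$ and $t\le s$ on $X\setminus C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since the maps $\phi_{p,q}$ preserve products, infima and suprema, $S_F$ is closed under these pointwise operations, and restriction to $X_F$ is an isomorphism
\begin{equation}\label{eq:SF}
S_F\cong\prod_{p\in X_F}M_p.
\end{equation}
By functoriality of $\M$, we have $S_F\subseteq S_{F'}$ whenever $F\subseteq F'$. So any finitely many elements of $S$ lie in some $S_F$. In particular, if $s\le t$ pointwise then $s$ divides $t$ in some $S_F$, hence in $S$; the converse is clear. This gives~\ref{B1} and~\ref{B2}. Condition~\ref{B3} holds in each $S_F$ by~\eqref{eq:SF} and Lemma~\ref{l:val}, and thus in $S$. Each $S_F$ is countable and the elements $\langle p,1\rangle$ are distinct, so $|S|=\kappa$.

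If $s,t\in S_F$ and $p\in X_F$, an inequality $s(p)\le t(p)$ holds on the whole fibre $\rho_F^{-1}(p)$. As $F$ may be enlarged so that $X_F$ contains any given point, \ref{i:open} follows. For~\ref{i:split}, let $C$ be the union of the fibres over those $p\in X_F$ with $s(p)\le t(p)$.
\end{proof}

The size of $\kappa$ enters only through Kuratowski's free set theorem.

\begin{theorem}[\cite{Kuratowski}]\label{t:Kur}
Suppose that $\kappa\ge\aleph_{n-1}$, and let $\Phi$ assign a finite subset of $\kappa$ to each $(n-1)$-element subset of $\kappa$. Then there are distinct $\alpha_1,\dots,\alpha_n\in\kappa$ such that $\alpha_i\notin\Phi(\{\alpha_j\mid j\ne i\})$ for all $i\in[n]$.
\end{theorem}

\begin{lemma}\label{l:free}
Suppose that $\kappa\ge\aleph_{n-1}$, and let a finite set $\Sigma(p)\subseteq S$ be given for each $p\in X$ with $\tau(p)\neq[n]$. Then there is a point $q$ of type $[n]$ such that
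\[
s(q|J)=\phi_{I,J}(s(q|I))
\]
whenever $I\subseteq J\subseteq[n]$, $I\neq[n]$ and $s\in\Sigma(q|I)$.
\end{lemma}
\begin{proof}
For each $s\in S$, fix a finite set $F(s)$ that determines $s$. If $A\subseteq\kappa$ has $n-1$ elements, let $\Phi(A)$ be the union of the sets $F(s)$ with $s\in\Sigma(p)$, where $p\in X_A$ and $\tau(p)\ne[n]$. This is a finite set. Let $q=(\alpha_1,\dots,\alpha_n)$ be provided by Theorem~\ref{t:Kur}.

Take $s\in\Sigma(q|I)$ and put $F\coloneqq F(s)$. For $i\notin I$ we have $F\subseteq\Phi(\{\alpha_j\mid j\ne i\})$, so $\alpha_i\notin F$. Hence $\rho_F$ sends $q|I$ and $q|J$ to the same point $p$, and
\[
s(q|J)=\phi_{p,\,q|J}(s(p))=\phi_{I,J}\big(\phi_{p,\,q|I}(s(p))\big)=\phi_{I,J}(s(q|I)).\qedhere
\]
\end{proof}

We call such a point $q$ \emph{free} for $\Sigma$. When $\Sigma(p)$ is not specified, it is understood to be empty.

\section{Soft Sheaves of Valuation Rings}\label{s:rings}

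\begin{definition}
A ring $R$ \emph{realises} a monoid if the latter is isomorphic either to $\Div R$ or to the multiplicative monoid of all finitely generated ideals of $R$.
\end{definition}

Suppose for this section that $R$ realises $S=S(\M,\kappa)$. Let $v(r)\in S$ be the element corresponding to the ideal $Rr$, and put $v_p(r)\coloneqq v(r)(p)$. In both cases of the definition, $v$ is multiplicative and
\[
v(r)=0\iff r=0, \qquad v(r)\le v(r')\iff r\text{ divides } r'.
\]

\begin{lemma}\label{l:idem}
The following statements hold:
\begin{enumerate}[label=(\alph*)]
\item\label{i:e} For each clopen $C\subseteq X$ there is a unique idempotent $e_C\in R$ with $v(e_C)=\chi_C$. The map $C\mapsto e_C$ is a homomorphism of Boolean algebras.
\item\label{i:locdiv} If $v(r)\le v(r')$ on a clopen $C$, then $r$ divides $e_Cr'$.
\item\label{i:isbez} $R$ is a B\'ezout ring, and $v$ is surjective.
\end{enumerate}
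\end{lemma}
\begin{proof}
The ideal corresponding to $\chi_C$ is finitely generated and equal to its square, so it is generated by a unique idempotent $e_C$. Uniqueness gives $e_\emptyset=0$ and $e_Ce_{C'}=e_{C\cap C'}$. The element $e\coloneqq e_C+e_{X\setminus C}$ is therefore an idempotent dividing both summands. So $v(e)\le\chi_C\wedge\chi_{X\setminus C}=1$, whence $e$ is a unit and $e=1$. This proves~\ref{i:e}.

For~\ref{i:locdiv}, note that $v(r)\le\chi_Cv(r')=v(e_Cr')$ at every point.

For~\ref{i:isbez}, let $a,b\in R$. By~\ref{i:locdiv} and Proposition~\ref{p:S}\ref{i:split}, there is an idempotent $e$ with $eb\in Ra$ and $(1-e)a\in Rb$. Then $ea+(1-e)b$ generates $Ra+Rb$. Thus every finitely generated ideal is principal, and so $v$ is onto.
\end{proof}

For an open set $U\subseteq X$, consider the ideal
\[
\fa(U)\coloneqq\bigcup\{Re_C\mid C\subseteq U \text{ clopen}\}.
\]
By Lemma~\ref{l:idem}\ref{i:e} and compactness of clopens, $\fa\colon\Omega(X)\to\Id R$ preserves finite infima and arbitrary suprema. By Theorem~\ref{t:soft}, $R$ is the ring of global sections of a soft $\K$-sheaf over $X$, whose stalk at $p$ is
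\[
R_p\coloneqq R/\fa(X\setminus\{p\}).
\]
Explicitly, $r=r'$ in $R_p$ if, and only if, $e_Cr=e_Cr'$ for some clopen $C\ni p$. This sheaf lifts the sheaf of monoids from which $S$ was built:

\begin{proposition}\label{p:stalk}
For each $p\in X$, the map $v_p$ factors through $R_p$ and induces an isomorphism $\Div R_p\cong M_p$. In particular:
\begin{enumerate}[label=(\alph*)]
\item $R_p$ is a valuation ring, hence local. It is a domain if $M_p$ has no zero divisors.
\item An element $r\in R$ is zero in $R_p$ precisely when $v_p(r)=0$, and is a unit in $R_p$ precisely when $v_p(r)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $e_Cr=e_Cr'$ and $p\in C$, then $v_p(r)=v_p(r')$. So $v_p$ factors through a multiplicative map $R_p\to M_p$, which is surjective by Example~\ref{e:sections} and Lemma~\ref{l:idem}\ref{i:isbez}. It remains to see that this map reflects divisibility. If $v_p(r)\le v_p(r')$, then $v(r)\le v(r')$ on a clopen $C\ni p$ by Proposition~\ref{p:S}\ref{i:open}. Hence $r$ divides $e_Cr'$, which equals $r'$ in $R_p$.
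\end{proof}

\begin{remark}\label{r:persist}
Let $q$ be free for $\Sigma$ and let $v(r)\in\Sigma(q|I)$. If $r$ is zero in $R_{q|I}$, then it is zero in $R_{q|J}$ for every $J\supseteq I$. The same holds with ``a unit'' in place of ``zero''. This follows from Proposition~\ref{p:stalk}, as the maps $\phi_{I,J}$ preserve $0$ and $1$.
\end{remark}

We say that an equation between elements of $R$ holds \emph{above $p$} if it holds in $R_{p'}$ for all $p'\sqsupseteq p$. Applying Lemma~\ref{l:idem}\ref{i:locdiv} to the clopen $\{p'\mid p\sqsubseteq p'\}$, we get:

\begin{lemma}\label{l:above}
If $v_{p'}(r)\le v_{p'}(r')$ for all $p'\sqsupseteq p$, there is $h\in R$ such that $r'=hr$ above $p$.
\end{lemma}

The next lemma provides the elements of $R$ from which we shall derive contradictions.

\begin{lemma}\label{l:choices}
Assume that $M_i=N$ for all $i\in[n]$, and that $\phi_{i,ij}(x)\le\phi_{j,ij}(x)$ whenever $i<j$. Then there are elements $a_p\in R$, for $p$ of type $\{i\}$, and $h_p\in R$, for $p$ of type $\{i,j\}$ with $i<j$, such that respectively
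\[
v(a_p)=\langle p,x\rangle \qquad\text{and}\qquad a_{p|j}=h_p\,a_{p|i}\ \text{ above } p.
\]
\end{lemma}
\begin{proof}
The elements $a_p$ exist because $v$ is surjective. If $p$ has type $\{i,j\}$ and $p'\sqsupseteq p$, then
\[
v_{p'}(a_{p|i})=\phi_{p,p'}(\phi_{i,ij}(x))\le\phi_{p,p'}(\phi_{j,ij}(x))=v_{p'}(a_{p|j}),
\]
so Lemma~\ref{l:above} applies.
\end{proof}

\section{Counterexamples}\label{s:examples}
The cubes in this section are made of the monoids of Example~\ref{e:val}. Once a free point $q$ has been chosen, we abbreviate $a_{q|i}$ to $a_i$ and $h_{q|ij}$ to $h_{ij}$, and similarly for other families indexed by points. We also write $R_I$ and $v_I$ for $R_{q|I}$ and $v_{q|I}$.

\subsection{A B\'ezout monoid that no ring realises}\label{ss:aleph2}
Define a $3$-cube $\M$ by
\[
M_\emptyset=M_1=M_2=M_3=M_{13}=M_{23}=N,\qquad M_{12}=\overline L,\qquad M_{123}=\overline N,
\]
with the following maps:
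\[
\begin{array}{ll}
M_\emptyset\to M_i\colon\ x\mapsto x^2, & M_i\to M_{13},\,M_{23}\colon\ x\mapsto x,\\[2pt]
M_1\to M_{12}\colon\ x\mapsto x, & M_2\to M_{12}\colon\ x\mapsto xz,\\[2pt]
M_{13},\,M_{23}\to M_{123}\colon\ x\mapsto x,\qquad & M_{12}\to M_{123}\colon\ z^k\mapsto 1,\ \ xz^k\mapsto x.
\end{array}
\]
The faces commute. Indeed, along any path, $x\in M_\emptyset$ is sent to $x^2$ in $M_{13}$ and $M_{23}$, and to $0$ in $M_{12}$, while $x\in M_i$ is sent to $x$ in $M_{123}$.

The following is our main result.

\begin{theorem}\label{t:aleph2}
The B\'ezout monoid $S(\M,\aleph_2)$, which has cardinality $\aleph_2$, is not realised by any commutative ring.
\end{theorem}
\begin{proof}
Suppose that $R$ realises it, and take $a_p$ and $h_p$ as in Lemma~\ref{l:choices}. Choose $d\in R$ such that $v(d)=\langle(\infty,\infty,\infty),x\rangle$. If $p$ has type $\{i\}$, then $v_{p'}(d)=v_{p'}(a_p^2)$ for all $p'\sqsupseteq p$. So Lemma~\ref{l:above} yields $u_p\in R$ with
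\[
d=u_p\,a_p^2\quad\text{above } p.
\]
Evaluating at $p$ gives $x^2=v_p(u_p)x^2$ in $N$, and so $u_p$ is a unit in $R_p$. For $p$ of type $\{i,j\}$ with $i<j$, put
\[
c_p\coloneqq u_{p|i}-u_{p|j}\,h_p^2.
\]
Let $\Sigma(p)\coloneqq\{v(u_p)\}$ if $|\tau(p)|=1$, and $\Sigma(p)\coloneqq\{v(c_p)\}$ if $|\tau(p)|=2$. By Lemma~\ref{l:free} there is a point $q$ that is free for $\Sigma$. We examine the stalks at $q|13$, $q|23$, $q|12$ and $q$ in turn.

Let $i\in\{1,2\}$. In $R_{i3}$ we have
\[
c_{i3}\,a_i^2=u_ia_i^2-u_3a_3^2=d-d=0.
\]
This ring is a domain, because $M_{i3}=N$, and $v_{i3}(a_i)=x\neq0$. So $c_{i3}$ is zero in $R_{i3}$ and, by Remark~\ref{r:persist}, in $R_{123}$. That is,
\begin{equation}\label{eq:u}
u_1=u_3h_{13}^2\quad\text{and}\quad u_2=u_3h_{23}^2\qquad\text{in } R_{123}.
\end{equation}

In $R_{12}$, the equation $a_2=h_{12}a_1$ gives $xz=v_{12}(h_{12})x$. As $xz\ne0$ in $\overline L$, we get $v_{12}(h_{12})=z$, so $h_{12}$ is not a unit in $R_{12}$. On the other hand, $u_1$ is a unit there by Remark~\ref{r:persist}. Since $R_{12}$ is local, $c_{12}=u_1-u_2h_{12}^2$ is a unit in $R_{12}$. By Remark~\ref{r:persist} again, $c_{12}$ is a unit in $R_{123}$.

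Finally, in $R_{123}$ we have $h_{13}a_1=a_3=h_{23}h_{12}a_1$, and $a_1\neq0$ because $v_{123}(a_1)=x$. Hence $h_{13}-h_{12}h_{23}$ is not a unit in $R_{123}$. But by~\eqref{eq:u} it divides the unit
\[
c_{12}=u_3\,(h_{13}-h_{12}h_{23})(h_{13}+h_{12}h_{23}),
\]
a contradiction.
\end{proof}

\subsection{A reduced counterexample}
The previous proof depends on the nilpotent elements of $\overline L$ and $\overline N$. They can be avoided by using a cube of one more dimension. Define a $4$-cube $\M'$ by
\[
M_\emptyset=M_{1234}=B,\qquad M_{13}=L,\qquad M_{123}=N',
\]
and $M_I=N$ for all other $I$. There is only one homomorphism out of $B$, and along edges joining two copies of $N$ we take the identity. The remaining maps are as follows, where $m\ge1$:
\[
\begin{array}{ll}
M_1\to M_{13}\colon\ x\mapsto x, & M_3\to M_{13}\colon\ x\mapsto xz,\\[2pt]
M_{13}\to M_{134}\colon\ z^k\mapsto1,\ \ x^mz^k\mapsto x^m,\quad & M_{13}\to M_{123}\colon\ z^k\mapsto z^k,\ \ x^mz^k\mapsto0,\\[2pt]
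M_{12},\,M_{23}\to M_{123}\colon\ x\mapsto0, & M_{123}\to M_{1234}\colon\ z\mapsto1,\\[2pt]
M_{124},\,M_{134},\,M_{234}\to M_{1234}\colon\ x\mapsto0. &
\end{array}
\]
The faces commute. Along any path, $x\in M_i$ is sent to $0$ in $M_{123}$ and to $x$ in the other monoids $M_{ijk}$. Along either path from $M_{ij}$ to $M_{1234}$, the powers of $z$ (including $1$) are sent to $1$, and everything else to $0$.

\begin{theorem}\label{t:aleph3}
The B\'ezout monoid $S(\M',\aleph_3)$, which is reduced and has cardinality $\aleph_3$, is not realised by any commutative ring.
\end{theorem}
\begin{proof}
None of the monoids $M_I$ has zero divisors, so $S(\M',\aleph_3)$ is reduced. Suppose that $R$ realises it; then all stalks $R_p$ are domains. Take $a_p$ and $h_p$ as in Lemma~\ref{l:choices}. Cancelling $x$ in $M_p$, we find that $v_p(h_p)=z$ if $p$ has type $\{1,3\}$, and $v_p(h_p)=1$ for the other two-element types. For $p$ of type $\{i,j,k\}$ with $i<j<k$, put
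\[
c_p\coloneqq h_{p|ik}-h_{p|ij}\,h_{p|jk}.
\]
Let $\Sigma(p)\coloneqq\{v(h_p)\}$ if $|\tau(p)|=2$, and $\Sigma(p)\coloneqq\{v(c_p)\}$ if $|\tau(p)|=3$. Let $q$ be free for $\Sigma$.

If $ijk$ is one of $124$, $134$ and $234$, then $c_{ijk}a_i=a_k-a_k=0$ in the domain $R_{ijk}$, and $v_{ijk}(a_i)=x\ne0$. So $c_{ijk}$ is zero in $R_{ijk}$, and therefore in $R_{1234}$.

Since $q$ is free, $v_{123}(h_{13})=z$ and $v_{123}(h_{12}h_{23})=1$. Thus $c_{123}\ne0$ in $R_{123}$, i.e.\ $v_{123}(c_{123})\neq0$. The map $M_{123}\to M_{1234}$ sends all non-zero elements to $1$, so by freeness $c_{123}$ is a unit in $R_{1234}$. So is $h_{34}$, by Remark~\ref{r:persist}. However, the identity
\[
c_{134}+h_{34}\,c_{123}=h_{14}-h_{12}h_{23}h_{34}=c_{124}+h_{12}\,c_{234}
\]
shows that $h_{34}\,c_{123}=0$ in the non-zero ring $R_{1234}$, a contradiction.
\end{proof}

In particular, the representation theorem of~\cite{AS1} does not extend from semi-hereditary to reduced B\'ezout monoids.

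\subsection{Quotients of B\'ezout domains}
Next, we show that the cardinality bound in Theorem~\ref{t:countable} is optimal. Define a $2$-cube $\M''$ by $M_\emptyset=M_1=M_2=N$ and $M_{12}=\overline N$, with
\[
M_\emptyset\to M_i\colon\ x\mapsto x^2,\qquad M_1\to M_{12}\colon\ x\mapsto x,\qquad M_2\to M_{12}\colon\ x\mapsto0.
\]
Both composites send $x$ to $0$.

\begin{theorem}\label{t:aleph1}
The B\'ezout monoid $S(\M'',\aleph_1)$, which has cardinality $\aleph_1$, is not realised by any quotient of a B\'ezout domain.
\end{theorem}
\begin{proof}
Suppose that it is realised by a quotient $R$ of a B\'ezout domain $D$. Let $w$ be the composite of $D\to R$ with $v$, and write $w_p(r)\coloneqq w(r)(p)$. The map $w$ is multiplicative and surjective. If $r,r'\in D$ are \emph{comaximal}, i.e.\ $Dr+Dr'=D$, then their common divisors in $R$ are units, and so $w(r)\wedge w(r')=1$.

Choose $d\in D$ with $w(d)=\langle(\infty,\infty),x\rangle$ and, for each $p$ of type $\{1\}$ or $\{2\}$, choose $a_p\in D$ with $w(a_p)=\langle p,x\rangle$. These elements are non-zero. As $D$ is a B\'ezout domain, there are comaximal $u_p,u'_p\in D$ such that
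\[
u'_p\,d=u_p\,a_p^2.
\]
Evaluating at $p$ and cancelling $x^2$, we see that $w_p(u_p)=w_p(u'_p)$. By comaximality, both are equal to $1$. Let $q$ be free for $\Sigma(p)\coloneqq\{w(u_p),w(u'_p)\}$. Then $w_q$ sends $u_1,u_1',u_2,u_2'$ to $1$.

Write $a_1=tb_1$ and $a_2=tb_2$ with $b_1,b_2$ comaximal. We have $u_1u_2'a_1^2=u_1'u_2'd=u_2u_1'a_2^2$, and $t^2$ can be cancelled in $D$. It follows that $w_q(b_1)^2=w_q(b_2)^2$. One of $w_q(b_1)$ and $w_q(b_2)$ equals $1$, and hence so does the other. Therefore
\[
x=w_q(a_1)=w_q(t)=w_q(a_2)=0
\]
in $\overline N$, which is false.
\end{proof}

\subsection{Axiomatisability}
We conclude by comparing the positive and the negative results. Sentences are taken in the language of monoids with zero, in which \ref{B1}--\ref{B3} are first-order.

\begin{corollary}\label{c:logic}
The following statements hold:
\begin{enumerate}[label=(\alph*)]
\item\label{i:fo} A first-order sentence holds in $\Div R$ for all B\'ezout rings $R$ if, and only if, it holds in all B\'ezout monoids.
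\item\label{i:inf} The class of monoids isomorphic to $\Div R$, for $R$ a B\'ezout ring, is not axiomatisable, even in the infinitary logic $\mathcal L_{\infty,\omega}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the L\"owenheim--Skolem theorem, a sentence that fails in some B\'ezout monoid fails in a countable one. So~\ref{i:fo} follows from Theorem~\ref{t:countable} and Example~\ref{e:div}.

For~\ref{i:inf}, let $\M$ be the cube of Section~\ref{ss:aleph2}. The monoid $S(\M,\aleph_0)$ belongs to the class by Theorem~\ref{t:countable}, whereas $S(\M,\aleph_2)$ does not by Theorem~\ref{t:aleph2}. By~\eqref{eq:SF}, each bijection between finite sets $F\subseteq\aleph_0$ and $F'\subseteq\aleph_2$ induces an isomorphism $S_F\cong S_{F'}$ between submonoids of these two monoids, and extending the bijection extends the isomorphism. These isomorphisms form a back-and-forth system, so the two monoids satisfy the same $\mathcal L_{\infty,\omega}$-sentences.
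\end{proof}

\begin{remark}
We do not know whether every B\'ezout monoid of cardinality $\aleph_1$ is realised by a B\'ezout ring. By Theorem~\ref{t:aleph1}, a positive answer would require rings that are not quotients of B\'ezout domains. For reduced monoids, we leave open the cardinalities $\aleph_1$ and $\aleph_2$.
\end{remark}

\end{document}
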